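\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\qq}{\mathfrak q}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerintro}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerintro{#1}\innerintro}{\endinnerintro}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

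\title{Small arithmetic curves have no finite topological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_S(p)$ be the Galois group of the maximal pro-$p$ extension of a number field $K$ unramified outside a finite set $S$. We prove that if $K$ has a complex place or $p=2$, and $S$ is large enough, then $G_S(p)$ is not the pro-$p$ completion of any finitely generated group. More strongly, it has no presentation whose relations are finite words, even if algebraic $p$-adic exponents are allowed. It follows that, for every $K$ and every $p$, a sufficiently small open subscheme of $\Spec\OO_K$ has no mod $p$ topological model with finitely generated fundamental group. An example at $p=2$ is $\Spec\ZZ[1/2210]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field, $p$ a prime, and $S$ a finite set of finite places containing those above $p$. Write $G_S(p)$ for the maximal pro-$p$ quotient of the fundamental group of $U=\Spec\OO_K\setminus S$. This paper is about the question of whether $G_S(p)$ can be written down by generators and relations that are finite words, or equivalently, whether it is the pro-$p$ completion of a finitely generated group.

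Three lines of work suggest that it might be. The maximal pro-$p$ Galois group of a local field has such a presentation, by the theorems of Shafarevich, Demushkin, Serre and Labute \cite{Labute}. So does $G_S(p)$ whenever it is a free product of local groups and a free group, a situation studied by Wingberg \cite{Wingberg}. Secondly, Koch's partial presentations of $G_S(p)$ \cite{Koch} have the shape of presentations of link groups, which is a basic point in the analogy between primes and knots \cite{Morishita}. Thirdly, Dwyer and Friedlander \cite{DF} found ordinary spaces that model the \'etale homotopy type of $U$ at $p$ in several cases. Their models include $S^1\vee\mathbb{RP}^\infty$ for $\ZZ[1/2]$, and a wedge of circles for $\ZZ[1/p,\mu_p]$ when $p$ is an odd regular prime. To our knowledge, no triple $(K,S,p)$ was known for which such a presentation or such a model fails to exist. We show that failure is the rule once $S$ is large.

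The obstruction is easy to see for $K=\QQ(i)$ and $p=2$. The maximal torsion-free abelian quotient of $G_S(2)$ is $\ZZ_2^2$. A Gaussian prime $\pi$ of prime norm $q\equiv1 \pmod 4$ has a Frobenius element there, which spans a line of slope
\[
\log_2(\pi/\bar\pi)/\log_2 q\,.
\]
We will see that a presentation by finite words makes these lines rational, for all such $\pi\in S$, in one common system of coordinates. The six exponentials theorem forbids this as soon as $S$ contains the primes above $5$, $13$ and $17$.

Our results allow more general relations than ordinary words. Let $R=\ZZ_p\cap\Qb$, and let $F$ be the free pro-$p$ group on $x_1,\dots,x_g$. Denote by $F^R$ the smallest abstract subgroup of $F$ which contains the $x_i$ and is closed under $w\mapsto w^a$ for all $a\in R$. An \emph{algebraic presentation} of a pro-$p$ group is a presentation with finitely many generators and with relations, possibly infinitely many, in $F^R$. The pro-$p$ completion of a finitely generated group has an algebraic presentation.

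\begin{introthm}{\ref{thm:main}}
Suppose that $K$ has a complex place or that $p=2$. There is a finite set $Q$ of rational primes, which can be chosen outside any given set of density zero, with the following property. If $S$ contains the places above $p$ and above $Q$, then $G_S(p)$ has no algebraic presentation. In particular, it is not the pro-$p$ completion of a finitely generated group.
\end{introthm}

For abelian fields, two or three primes are enough.

\begin{introthm}{\ref{thm:abelian}}
Let $K$ be an imaginary abelian field. In Theorem \ref{thm:main} one can take for $Q$ any three primes that split completely in $K(\mu_{2p})$. If $[K:\QQ]>2$, any two such primes suffice.
\end{introthm}

A \emph{mod $p$ model} of $U$ is a connected CW complex together with a map to the \'etale homotopy type of $U$ that is an isomorphism on cohomology with coefficients in each $\mu_p^{\otimes i}$. For models, no hypothesis on $K$ or $p$ is needed.

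\begin{introthm}{\ref{thm:models}}
For every number field $K$ and every prime $p$ there is an integer $N$ such that no non-empty open subscheme of $\Spec\OO_K[1/N]$ has a mod $p$ model with finitely generated fundamental group. For $K=\QQ$ one can take $N=pq_1q_2q_3$, where the $q_i$ are any three distinct primes congruent to $1$ modulo $2p$.
\end{introthm}

The proof uses three known ideas:
\begin{enumerate}
\item the loci where the cohomology of a character jumps are computed from a presentation by Fox calculus, see for instance \cite{Hironaka};
\item a tame prime in $S$ leaves a trace of its Frobenius element in the Iwasawa module, a fact used in anabelian geometry by Sa\"idi--Tamagawa \cite{ST} and Shimizu \cite[\S1]{Shimizu};
\item transcendence theory restricts the values of a $p$-adic character on Frobenius elements, as in the work of Waldschmidt \cite{Waldschmidt}, Henniart \cite{Henniart} and Emsalem \cite{Emsalem}. We use Roy's theorem \cite{Roy}.
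\end{enumerate}
The difficulty in combining them is that a presentation only controls each Frobenius element up to an unknown $p$-adic scalar. Lemma \ref{lem:cyclotomic} removes these scalars by recovering the cyclotomic character, up to finitely many choices, from the Frobenius lines alone.

The method needs two independent $\ZZ_p$-extensions. We therefore do not decide whether $G_S(p)$ has an algebraic presentation when $K$ is totally real and $p$ is odd, or when $S$ contains no place above $p$.

\subsection*{Notation and conventions}
The following notation is fixed from now on.
\begin{itemize}
\item $K$ is a number field of degree $n$ with $r_2$ complex places.
\item $S$ is a finite set of finite places containing those above $p$, and $G_S=\pi_1(U)$. Ramification at infinity is allowed.
\item $C=\mathbb C_p$. We fix an embedding $\Qb\subset C$ and write $\log$ for the $p$-adic logarithm.
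\item $A=A_K\cong\ZZ_p^d$ is the Galois group of the compositum of all $\ZZ_p$-extensions of $K$, written additively. It is the maximal torsion-free abelian quotient of $G_S(p)$, and $d\ge r_2+1$ by class field theory.
\item $A_C=A\otimes_{\ZZ_p}C$, and $W=W_K=\Hom_{\ZZ_p}(A,C)$ is its dual.
\item $\chi$ is the $p$-adic cyclotomic character and $\kappa=\log\chi\in W$.
\item For a finite place $v\nmid p$, $\varphi_v\in A$ is the arithmetic Frobenius. We have $\kappa(\varphi_v)=\log Nv\neq0$, and we call $C\varphi_v$ the \emph{Frobenius line} of $v$.
\item A \emph{$\Qb$-structure} on $A_C$ is a $\Qb$-subspace $A_0$ with $A_0\otimes_{\Qb}C=A_C$. A line in $A_C$ is \emph{algebraic} if it is spanned by an element of $A_0$. A line in $W$ is algebraic if it is spanned by an element of $\Hom(A_0,\Qb)$.
\end{itemize}

\section{The Frobenius lines of an algebraic presentation}\label{sec:lines}

In this section we show that an algebraic presentation of $G_S(p)$ makes the Frobenius lines algebraic. We compute the first cohomology of a character in two ways. Arithmetic duality shows that it jumps along a hypersurface attached to each tame place, and Fox calculus shows which hypersurfaces are possible. Up to and including Proposition \ref{prop:lines}, we assume that $p$ is odd or that $K$ is totally imaginary.

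\subsection*{Cohomology of characters}
Let $\TT=\Hom_{\rm cts}(A,1+2p\ZZ_p)$. The logarithm identifies $\TT$ with $\Hom(A,2p\ZZ_p)$. For $\theta\in\TT$ put
\[
h^i(\theta)=\dim H^i(G_S,\QQ_p(\theta))\,,
\]
using continuous cohomology. A cocycle with values in $\QQ_p(\theta)$ is the same as an action on $\QQ_p$ by affine maps with linear part $\theta$. The group of maps $x\mapsto ax+b$ with $a\in1+2p\ZZ_p$ and $b\in \QQ_p$ is an increasing union of open pro-$p$ subgroups. Hence $h^1(\theta)$ can also be computed on $G_S(p)$.

Let $\chi_0\in\TT$ be the projection of $\chi$ to $1+2p\ZZ_p$. For $v\in S$ with $Nv\equiv1\pmod{2p}$, define
\[
\TT_v=\{\theta\in\TT:\theta(\varphi_v)=1\}\,.
\]
The coset $\chi_0\TT_v$ consists of the characters with $\theta(\varphi_v)=Nv$. It does not contain the trivial character.

\begin{lem}\label{lem:jump}
\leavevmode
\begin{enumerate}
\item There is a non-trivial $\theta_1\in\TT$ with $h^1(\theta_1)\le r_2$.
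\item If $v\in S$ and $Nv\equiv1\pmod{2p}$, then $h^1(\theta)\ge r_2+1$ for all $\theta\in\chi_0\TT_v\setminus\{\chi_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K_\infty/K$ be the cyclotomic $\ZZ_p$-extension, with group $\Gamma$. Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $S$. By Iwasawa's theorem, $X$ is a finitely generated $\ZZ_p[[\Gamma]]$-module of rank $r_2$ \cite[(10.3.25), (11.3.2)]{NSW}. If $\theta\ne1$ factors through $\Gamma$, then $H^1(\Gamma,\QQ_p(\theta))=0$, so $H^1(G_S,\QQ_p(\theta))$ embeds in $\Hom_\Gamma(X,\QQ_p(\theta))$. The latter has dimension $r_2$ for all but finitely many such $\theta$.

(2) The character $\theta$ is non-trivial, and it is trivial on complex conjugations. The Euler characteristic formula \cite[(8.7.4)]{NSW} thus gives $h^1(\theta)=r_2+h^2(\theta)$. Poitou--Tate duality \cite[(8.6.10)]{NSW} gives an exact sequence
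\[
H^2(G_S,\QQ_p(\theta))\to\bigoplus_{w\in S}H^2(K_w,\QQ_p(\theta))\to H^0(G_S,\QQ_p(\chi\theta^{-1}))^*\,.
\]
The last term vanishes because $\theta\ne\chi$. On the absolute Galois group of $K_v$, the characters $\theta$ and $\chi$ are unramified and agree on Frobenius. So $H^2(K_v,\QQ_p(\theta))=H^2(K_v,\QQ_p(1))\cong\QQ_p$, and $h^2(\theta)\ge1$.
\end{proof}

\subsection*{Fox calculus with algebraic exponents}
Suppose that we are given an algebraic presentation $F\to G_S(p)$, with generators $x_1,\dots,x_g$ and relations $r_j$. Write $\bar w$ for the image in $A$ of $w\in F$. The space $A_C$ is the quotient of $C^g$ by the span of the exponent vectors of the $r_j$, and these lie in $R^g$. Therefore
\[
A_0=\sum_i\Qb\,\bar x_i
\]
is a $\Qb$-structure on $A_C$. It contains the subgroup $\Lambda=\sum_iR\bar x_i$ of $A$.

By an \emph{exponential polynomial} we mean a function on $\TT$ of the form $\theta\mapsto\sum c_\lambda\theta(\lambda)$, where the sum is over finitely many $\lambda\in\Lambda$ and $c_\lambda\in\QQ_p$. Distinct elements of $\Lambda$ give distinct characters of any open subgroup of $\TT$. By linear independence of characters, a non-zero exponential polynomial does not vanish identically on any non-empty open set. In particular, a product of two non-zero exponential polynomials is non-zero. Let $\mathcal E$ be the set of continuous functions $f\colon\TT\to\QQ_p$ such that $Df$ is an exponential polynomial for some non-zero exponential polynomial $D$. This is a ring.

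\begin{lem}\label{lem:fox}
For each $w\in F^R$ there are $\partial_1w,\dots,\partial_gw\in\mathcal E$ such that
\[
z(w)=\sum_i(\partial_iw)(\theta)\,z(x_i)
\]
for all $\theta\in\TT$ and all continuous cocycles $z\colon F\to\QQ_p(\theta)$.
\end{lem}

\begin{proof}
The assertion holds for the $x_i$. It passes to products, since $z(ww')=z(w)+\theta(\bar w)z(w')$ and $\bar w\in\Lambda$. For $a\in R$ we have $z(w^a)=f(\theta)z(w)$, where
\[
f(\theta)=\sum_{k\ge1}\binom ak(\theta(\bar w)-1)^{k-1}\,.
\]
Indeed, this holds for positive integers $a$, and both sides are continuous in $a$. The function $f$ is continuous. It is constant if $\bar w=0$. Otherwise $\theta(\bar w)-1$ is a non-zero exponential polynomial and $(\theta(\bar w)-1)f(\theta)=\theta(a\bar w)-1$. So $f\in\mathcal E$, and the assertion passes to $w^a$. This includes the case of inverses.
\end{proof}

\begin{prop}\label{prop:lines}
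If $G_S(p)$ has an algebraic presentation, then $A_C$ has a $\Qb$-structure for which the Frobenius line of every $v\in S$ with $Nv\equiv1\pmod{2p}$ is algebraic.
\end{prop}

\begin{proof}
We use the structure $A_0$ above, and we may assume that $d\ge2$. A continuous cocycle on $F$ can take arbitrary values on the $x_i$, and it descends to $G_S(p)$ exactly when it vanishes on all the $r_j$. Let $J(\theta)$ be the matrix with entries $(\partial_ir_j)(\theta)$. For $\theta\ne1$ the coboundaries form a line, so
\[
\rk J(\theta)=g-1-h^1(\theta)\,.
\]
Let $P\in\mathcal E$ be a minor of $J$ of size $\rk J(\theta_1)$ with $P(\theta_1)\ne0$. By Lemma \ref{lem:jump}, $P$ vanishes on $\chi_0\TT_v\setminus\{\chi_0\}$. Since $\TT_v\cong\ZZ_p^{d-1}$ has no isolated points, $P$ vanishes on all of $\chi_0\TT_v$.

Choose a non-zero exponential polynomial $D$ such that $DP=\sum c_\lambda\theta(\lambda)$ is an exponential polynomial. It is non-zero, because $P$ has no zero in a neighbourhood of $\theta_1$. We have
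\[
\sum_\lambda c_\lambda\chi_0(\lambda)\,\theta(\lambda)=0\qquad\text{for all }\theta\in\TT_v\,.
\]
By linear independence of characters, two distinct elements $\lambda,\lambda'\in\Lambda$ give the same character of $\TT_v$. Thus every homomorphism $A\to\ZZ_p$ that kills $\varphi_v$ also kills $\lambda-\lambda'$. So $\lambda-\lambda'$ is a non-zero element of $A_0$ on the Frobenius line of $v$.
\end{proof}

\subsection*{Subgroups of index two}
For $p=2$ we will replace $K$ by $K(i)$, using the following lemma.

\begin{lem}\label{lem:index2}
If a pro-$2$ group has an algebraic presentation, then so does each open subgroup of index $2$.
\end{lem}

\begin{proof}
Let $F_1\subset F$ be the preimage of the subgroup, and let $\Phi\subset F$ be the abstract free group on the $x_i$. A basis of $\Phi_1=\Phi\cap F_1$ is a basis of the free pro-$2$ group $F_1$, and we define $F_1^R$ using this basis. Pick $t\in\Phi\setminus\Phi_1$. Conjugation by $t$ preserves $\Phi_1$, hence also $F_1^R$. So $B=F_1^R\cup tF_1^R$ is a subgroup containing $\Phi$.

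Each $a\in R$ has the form $2b+\epsilon$ with $b\in R$ and $\epsilon\in\{0,1\}$, and then $w^a=(w^2)^bw^\epsilon$. Hence $B$ is closed under $R$-powers, and $F^R\cap F_1\subset B\cap F_1=F_1^R$. The elements $r_j$ and $tr_jt^{-1}$ are therefore the relations of an algebraic presentation of the subgroup.
\end{proof}

\section{The transcendence of Frobenius lines}\label{sec:transcendence}

We now show that sufficiently many Frobenius lines cannot all be algebraic. The plan is as follows. If they were, then the line $C\kappa$ would be algebraic as well. This normalizes the Frobenius elements: up to one common factor, the vectors $\varphi_v/\log Nv$ become algebraic. Roy's theorem then shows that every element of $W$ is a multiple of $\kappa$. The results on logarithms that we need are collected in Appendix \ref{app:logs}.

Let $L$ be the Galois closure of $K(\mu_{2p})$ over $\QQ$. We call a rational prime \emph{split} if it splits completely in $L$. A split prime is congruent to $1$ modulo $2p$.

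\subsection*{Characters and logarithms}
Let $E$ be the set of embeddings $K\to\Qb$ and let $h$ be the class number of $K$. For $v\nmid p$, choose a generator $\alpha_v$ of the $h$th power of the prime ideal $v$. Under the reciprocity map, an element $\xi\in W$ gives a continuous homomorphism $(\OO_K\otimes\ZZ_p)^\times\to C$, which is a linear combination of the maps $\log\circ\,e$ for $e\in E$. By Artin reciprocity, there are thus $b_e\in C$ such that
\begin{equation}\label{eq:reciprocity}
h\,\xi(\varphi_v)=\sum_{e\in E}b_e\log e(\alpha_v)\qquad\text{for all }v\nmid p\,.
\end{equation}
The $b_e$ determine $\xi$, by Chebotarev's theorem. For $\xi=\kappa$ they are all equal to $1$.

\begin{lem}\label{lem:independent}
Let $v_1,\dots,v_l$ lie above distinct split primes. Then the $nl$ numbers $\log e(\alpha_{v_i})$ are linearly independent over $\Qb$.
\end{lem}

\begin{proof}
The $e(\alpha_{v_i})$ generate pairwise coprime proper ideals of $\OO_L$, all prime to $p$. So they are multiplicatively independent $p$-adic units, and Theorem \ref{thm:brumer} applies.
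\end{proof}

\begin{lem}\label{lem:values}
Let $v_1,\dots,v_l$ lie above distinct split primes, with $l>n(n+1)$. If $\xi\in W$ satisfies $\xi(\varphi_{v_i})\in\Qb\cdot\kappa(\varphi_{v_i})$ for all $i$, then $\xi$ is a multiple of $\kappa$.
\end{lem}

\begin{proof}
Write $\xi(\varphi_{v_i})=\beta_i\kappa(\varphi_{v_i})$ with $\beta_i\in\Qb$. By (\ref{eq:reciprocity}),
\[
\sum_e(b_e-\beta_i)\log e(\alpha_{v_i})=0\,.
\]
Let $c_1,\dots,c_m$ be a basis of the $\Qb$-span of $1$ and the $b_e$, so that $m\le n+1$. Write $b_e-\beta_i=\sum_j\gamma_{eij}c_j$ with $\gamma_{eij}\in\Qb$, and put
\[
y_{ij}=\sum_e\gamma_{eij}\log e(\alpha_{v_i})\,.
\]
Each vector $y_i=(y_{i1},\dots,y_{im})$ satisfies $\sum_jc_jy_{ij}=0$. By Lemma \ref{lem:independent}, those $y_i$ which are non-zero are linearly independent over $\Qb$. By Lemma \ref{lem:hyperplane} there are at most $m(m-1)<l$ of them. So $y_i=0$ for some $i$. For this $i$ all the $\gamma_{eij}$ vanish, again by Lemma \ref{lem:independent}. Hence $b_e=\beta_i$ for all $e$, and $\xi=\beta_i\kappa$.
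\end{proof}

\subsection*{Recovering the cyclotomic character}
Let $Q$ be a finite set of split primes. We say that $\nu\in W$ is \emph{$Q$-balanced} if $\nu(\varphi_v)\ne0$ for all $v$ above $Q$, and the vector
\[
\sum_{v\mid q}\frac{\varphi_v}{\nu(\varphi_v)}\in A_C
\]
is the same for all $q\in Q$. In other words, the Frobenius lines above $q$ cut the affine hyperplane $\nu=1$ in $n$ points, and their barycentre does not depend on $q$. The condition only involves the Frobenius lines and the line $C\nu$.

\begin{lem}\label{lem:cyclotomic}
The element $\kappa$ is $Q$-balanced for every $Q$. Moreover, there is a finite set $Q$ of split primes, outside any given set of density zero, such that the $Q$-balanced elements lie on finitely many lines in $W$.
\end{lem}

\begin{proof}
Let $\Delta=\Gal(L/\QQ)$ and $H=\Gal(L/K)$. The group $\Delta$ acts on $W_L$. By inflation--restriction we have $W=W_L^H$ and $W_L^\Delta=W_\QQ=C\kappa$. Let $\qq$ be a prime of $L$ above a split prime $q$, and let $\xi\in W$. For $\delta\in\Delta/H$ we have $(\delta\xi)(\varphi_\qq)=\xi(\varphi_v)$, where $v$ is the place of $K$ below $\delta^{-1}\qq$. Each $v\mid q$ arises from exactly one $\delta$. Therefore
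\begin{equation}\label{eq:barycentre}
\xi\Big(\sum_{v\mid q}\frac{\varphi_v}{\nu(\varphi_v)}\Big)=\sum_{\delta\in\Delta/H}\frac{(\delta\xi)(\varphi_\qq)}{(\delta\nu)(\varphi_\qq)}\,.
\end{equation}
We have $\delta\kappa=\kappa$ and $\sum_\delta\delta\xi\in C\kappa$. So for $\nu=\kappa$ the right hand side is independent of $\qq$. This proves the first assertion.

By Chebotarev's theorem, the elements $\varphi_\qq$ with $\qq$ above a split prime are dense in $A_L$, even after discarding a set of density zero. They are thus Zariski dense in $A_L\otimes C$. The forms of degree $n$ on this space make up a finite-dimensional vector space. Hence we can choose a finite set $Q$ such that no non-zero form of degree $n$ vanishes at all the $\varphi_\qq$ with $\qq$ above $Q$.

Let $\nu$ be $Q$-balanced and let $\xi\in W$. Then (\ref{eq:barycentre}) has the same value $t$ for all $\qq$ above $Q$. Clearing denominators gives a form of degree $n$ which vanishes at these $\varphi_\qq$, hence identically. So
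\[
\sum_{\delta\in\Delta/H}\frac{\delta\xi}{\delta\nu}=t
\]
as rational functions on $A_L\otimes C$. Let $H_1\supseteq H$ be the stabilizer in $\Delta$ of the line $C\nu$, and let $\varepsilon$ be the character by which it acts on this line. The terms with $\delta\notin H_1/H$ have no pole along the hyperplane $\nu=0$. The remaining terms add up to $P(\xi)/\nu$, where
\[
P(\xi)=\sum_{\delta\in H_1/H}\varepsilon(\delta)^{-1}\delta\xi\,.
\]
It follows that the linear form $P(\xi)$ is a multiple of $\nu$. This holds for every $\xi\in W$, and $P(\nu)=[H_1:H]\nu$. Thus $C\nu=P(W)$. The operator $P$ depends only on the pair $(H_1,\varepsilon)$, and there are finitely many such pairs.
\end{proof}

\subsection*{General number fields}

\begin{lem}\label{lem:main}
Suppose that $d\ge2$. There is a finite set $Q$ of split primes, outside any given set of density zero, such that no $\Qb$-structure on $A_C$ makes all the Frobenius lines above $Q$ algebraic.
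\end{lem}

The main theorem follows from this lemma, so we record it first.

\begin{thm}\label{thm:main}
Suppose that $K$ has a complex place or that $p=2$. There is a finite set $Q$ of rational primes, which can be chosen outside any given set of density zero, with the following property. If $S$ contains the places above $p$ and above $Q$, then $G_S(p)$ has no algebraic presentation. In particular, it is not the pro-$p$ completion of a finitely generated group.
\end{thm}

\begin{proof}
If $p=2$, the corresponding group for $K(i)$ is a subgroup of index at most $2$ in $G_S(2)$. By Lemma \ref{lem:index2} we may then replace $K$ by $K(i)$. In all cases we now have $d\ge r_2+1\ge2$, and $p$ is odd or $K$ is totally imaginary. Take $Q$ as in Lemma \ref{lem:main} and apply Proposition \ref{prop:lines}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Choose $Q$ as in Lemma \ref{lem:cyclotomic} and enlarge it to have more than $n(n+1)$ elements. Suppose that $A_0$ is a $\Qb$-structure such that, for each $v$ above $Q$, we have $\varphi_v=c_v\lambda_v$ with $c_v\in C^\times$ and $\lambda_v\in A_0$.

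In the definition of a $Q$-balanced element we can replace each $\varphi_v$ by $\lambda_v$. So the $Q$-balanced lines are the $C$-points of a locally closed subvariety of the projective space of $W$ which is defined over $\Qb$. This subvariety is finite, so all its points are defined over $\Qb$. Hence $\kappa=a\kappa_0$ with $a\in C^\times$ and $\kappa_0\in\Hom(A_0,\Qb)$.

For any $\xi_0\in\Hom(A_0,\Qb)$ and any $v$ above $Q$ we get
\[
\frac{a\,\xi_0(\varphi_v)}{\kappa(\varphi_v)}=\frac{\xi_0(\lambda_v)}{\kappa_0(\lambda_v)}\in\Qb\,.
\]
By Lemma \ref{lem:values}, $a\xi_0$ is a multiple of $\kappa$. The elements $\xi_0$ span $W$, so $d=1$. This is a contradiction.
\end{proof}

\subsection*{Abelian fields}
When $K$ is abelian, the action of its Galois group can take the place of Lemma \ref{lem:cyclotomic}.

\begin{lem}\label{lem:abelian}
Let $K$ be an imaginary abelian field and $Q$ a finite set of split primes. Suppose that $\#Q\ge3$, or that $\#Q\ge2$ and $n>2$. Then no $\Qb$-structure on $A_C$ makes all the Frobenius lines above $Q$ algebraic.
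\end{lem}

Together with Proposition \ref{prop:lines}, this gives:

\begin{thm}\label{thm:abelian}
Let $K$ be an imaginary abelian field. In Theorem \ref{thm:main} one can take for $Q$ any three primes that split completely in $K(\mu_{2p})$. If $[K:\QQ]>2$, any two such primes suffice.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:abelian}]
Regard $K$ as a subfield of $\Qb$, so that $E=\Gal(K/\QQ)$, and let $c\in E$ be complex conjugation. Let $\Psi$ consist of the trivial character and the $n/2$ odd characters of $E$. For $\psi\in\Psi$, the map $\alpha\mapsto\sum_e\psi(e)\log e(\alpha)$ kills $\OO_K^\times$. By class field theory there is therefore an element $\xi_\psi\in W$ with $b_e=\psi(e)$ in (\ref{eq:reciprocity}). Leopoldt's conjecture holds for $K$ \cite{Brumer}, so $d=n/2+1$ and the $\xi_\psi$ form a basis of $W$. The group $E$ acts on $A$, with $e\varphi_v=\varphi_{ev}$ and $\xi_\psi(ex)=\psi(e)^{-1}\xi_\psi(x)$.

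Choose a place $v_q$ above each $q\in Q$. By Lemma \ref{lem:independent}, the numbers
\[
\ell_{\psi,q}=\xi_\psi(\varphi_{v_q})\qquad(\psi\in\Psi,\ q\in Q)
\]
are linearly independent over $\Qb$. In particular they are non-zero.

We claim that an endomorphism $f$ of $A_C$ which maps each Frobenius line above $Q$ into itself is a scalar. First let $n=2$, and let $\psi$ be the odd character. The lines have slopes $\pm\ell_{\psi,q}/\ell_{1,q}$. If there were only two distinct lines, then a matrix with rows $(\ell_{1,q})_q$ and $(\pm\ell_{\psi,q})_q$ would have rank one, contrary to Corollary \ref{cor:six}. So $f$ preserves three distinct lines in a plane, and it is a scalar.

Now let $n>2$, and fix $v=v_q$. Since the $\ell_{\psi,q}$ are non-zero, the vectors $e\varphi_v$ span $A_C$, and
\begin{equation}\label{eq:relations}
\sum_ea_e\,e\varphi_v=0\quad\Longleftrightarrow\quad\sum_ea_e=0\ \text{ and }\ a_e=a_{ce}\text{ for all }e\,.
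\end{equation}
Write $f(e\varphi_v)=m_e\,e\varphi_v$. For $e'\notin\{e,ce\}$, apply $f$ to the relation $(e+ce-e'-ce')\varphi_v=0$. By (\ref{eq:relations}) we get $m_e=m_{ce}=m_{e'}=m_{ce'}$. This proves the claim.

Suppose that $A_0$ is a $\Qb$-structure for which all the Frobenius lines above $Q$ are algebraic. For $e\in E$, consider the endomorphisms $f$ of $A_C$ with $f(C\varphi_v)\subseteq C\varphi_{ev}$ for all $v$ above $Q$. They form a vector space defined over $\Qb$, which by the claim is spanned by $e$. So a non-zero multiple of $e$ is defined over $\Qb$, and hence so are the eigenspaces of $e$ on $W$. Each line $C\xi_\psi$ is an intersection of such eigenspaces, and is therefore algebraic.

Since the lines $C\xi_\psi$ and $C\varphi_{v_q}$ are algebraic, we can write
\[
\ell_{\psi,q}=a_\psi c_q\beta_{\psi,q}\qquad\text{with }a_\psi,c_q\in C^\times\text{ and }\beta_{\psi,q}\in\Qb^\times\,.
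\]
The matrix $(\ell_{\psi,q}/\beta_{\psi,q})$ has rank one, and its entries are linearly independent over $\Qb$. It contains a $2\times3$ or a $3\times2$ submatrix. This contradicts Corollary \ref{cor:six}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection*{Topological models}
The following definition is modelled on the good mod $p$ models of Dwyer and Friedlander \cite{DF}.

\begin{df}
A \emph{mod $p$ model} of $U=\Spec\OO_K\setminus S$ is a connected CW complex $M$, with a map from $M$ to the \'etale homotopy type of $U$, such that the induced maps
\[
H^j(U,\mu_p^{\otimes i})\to H^j(M,\mu_p^{\otimes i})
\]
are isomorphisms for all $i$ and $j$.
\end{df}

\begin{lem}\label{lem:models}
Let $U'$ be the normalization of $U$ in $K(\mu_p)$. If $U$ has a mod $p$ model with finitely generated fundamental group, then the maximal pro-$p$ quotient of $\pi_1(U')$ is the pro-$p$ completion of a finitely generated group.
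\end{lem}

For odd $p$ the field $K(\mu_p)$ has a complex place, so Theorem \ref{thm:main} applies to $K(\mu_p)$ for every $p$. If $K=\QQ$, we can instead apply Theorem \ref{thm:abelian} to $\QQ(\mu_{2p})$, using Lemma \ref{lem:index2} when $p=2$. We obtain:

\begin{thm}\label{thm:models}
For every number field $K$ and every prime $p$ there is an integer $N$ such that no non-empty open subscheme of $\Spec\OO_K[1/N]$ has a mod $p$ model with finitely generated fundamental group. For $K=\QQ$ one can take $N=pq_1q_2q_3$, where the $q_i$ are any three distinct primes congruent to $1$ modulo $2p$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:models}]
Let $M$ be the model, and let $M'\to M$ be the finite covering obtained by pulling back $U'\to U$. The regular representation of $\Gal(K(\mu_p)/K)$ over $\FF_p$ is a direct sum of modules $\mu_p^{\otimes i}$. By Shapiro's lemma, $H^j(U',\FF_p)\to H^j(M',\FF_p)$ is an isomorphism for all $j$. In particular $M'$ is connected. Its fundamental group has finite index in $\pi_1(M)$, so it is finitely generated. Let $\Pi$ be its pro-$p$ completion, and let $G$ be the maximal pro-$p$ quotient of $\pi_1(U')$.

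The homomorphism $\Pi\to G$ induces an isomorphism on $H^1(-,\FF_p)$. The map $H^2(G,\FF_p)\to H^2(U',\FF_p)$ is injective by the Hochschild--Serre spectral sequence, because the universal pro-$p$ cover of $U'$ has no $H^1$ with coefficients in $\FF_p$. So $H^2(G,\FF_p)\to H^2(M',\FF_p)$ is injective. It factors through $H^2(\Pi,\FF_p)$, and hence $\Pi\to G$ induces an injection on $H^2$. A homomorphism of pro-$p$ groups with these two properties is an isomorphism \cite[(1.6.15)]{NSW}.
\end{proof}

\begin{ex}
The ring $\ZZ[1/2]$ has the mod $2$ model $S^1\vee\mathbb{RP}^\infty$. After inverting $5$, $13$ and $17$ we get $\ZZ[1/2210]$, which has no mod $2$ model with finite $1$-skeleton. The same holds at $p=3$ for $\ZZ[1/(3\cdot7\cdot13\cdot19)]$. For $p\ge5$ two auxiliary primes are enough, by Theorem \ref{thm:abelian}, so it also holds at $p=5$ for $\ZZ[1/(5\cdot11\cdot31)]$.
\end{ex}

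\subsection*{Comparison with link groups}
The fundamental groups of the spaces below are finitely generated, so Theorem \ref{thm:main} limits how exact the analogy between primes and knots can be.

\begin{cor}
Let $K$, $p$ and $S$ be as in Theorem \ref{thm:main}. Then $G_S(p)$ is not the pro-$p$ completion of the fundamental group of the complement of a link in a compact $3$-manifold, of a compact manifold or orbifold of any dimension, or of a complex algebraic variety.
\end{cor}

\begin{remark}
No single finite quotient detects this. The group $G_S(p)$ is finitely presented as a pro-$p$ group, and its relations can be approximated by ordinary words. So for each $k$ there is a finitely presented discrete group which has the same quotient as $G_S(p)$ by the $k$th term of the lower $p$-central series. Theorem \ref{thm:main} says that no finitely generated group does this for all $k$ at once.
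\end{remark}

\appendix

\section{Linear forms in logarithms}\label{app:logs}

We state the two transcendence theorems used in Section \ref{sec:transcendence}, and derive the known consequences that we need. Let $\LL\subset C$ be the $\Qb$-span of $1$ and the logarithms of those algebraic numbers which are $p$-adic units.

\begin{thm}[Baker--Brumer \cite{Brumer}]\label{thm:brumer}
If $\alpha_1,\dots,\alpha_m\in\Qb$ are multiplicatively independent $p$-adic units, then their logarithms are linearly independent over $\Qb$.
\end{thm}

Let $M$ be an $m\times l$ matrix with entries in $\LL$, where $m,l>0$. Consider the pairs $(m',l')$, with $0<m'\le m$ and $0\le l'\le l$, for which there are $P_1\in\mathrm{GL}_m(\Qb)$ and $P_2\in\mathrm{GL}_l(\Qb)$ such that
\[
P_1MP_2=\begin{pmatrix}M'&0\\ *&*\end{pmatrix}
\]
with $M'$ of size $m'\times l'$. Let $\vartheta(M)$ be the least value of $l'/m'$.

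\begin{thm}[{Roy \cite[Corollary 1]{Roy}; see also \cite[\S2.2]{Maksoud}}]\label{thm:roy}
We have
\[
\rk M\ge\frac{\vartheta(M)}{1+\vartheta(M)}\,m\,.
\]
\end{thm}

\begin{lem}\label{lem:hyperplane}
Let $c_1,\dots,c_m\in C$ be linearly independent over $\Qb$. The solutions $y\in\LL^m$ of $\sum_jc_jy_j=0$ form a $\Qb$-vector space of dimension at most $m(m-1)$.
\end{lem}

\begin{proof}
We use induction on $m$, the cases $m\le1$ being trivial. Let $M$ be an $m\times l$ matrix whose columns are solutions, linearly independent over $\Qb$. Then $\rk M\le m-1$, so $\vartheta(M)\le m-1$ by Theorem \ref{thm:roy}. Choose $P_1$, $P_2$, $m'$ and $l'$ as above, with $l'\le(m-1)m'$.

The last $l-l'$ columns of $P_1MP_2$ are linearly independent over $\Qb$, and their first $m'$ entries vanish. They solve the equation with coefficients $(c_1,\dots,c_m)P_1^{-1}$, and these coefficients are again linearly independent over $\Qb$. By induction, $l-l'\le(m-m')(m-1)$. Adding the two inequalities gives $l\le m(m-1)$.
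\end{proof}

The case $m=2$ is Roy's strong six exponentials theorem. We use it in the following form.

\begin{cor}\label{cor:six}
A $2\times3$ or $3\times2$ matrix whose six entries lie in $\LL$ and are linearly independent over $\Qb$ has rank $2$.
\end{cor}

\begin{proof}
After transposing, we may assume that there are two rows. If the second row is $t$ times the first, then $t\notin\Qb$. The columns are then three $\Qb$-linearly independent solutions of $ty_1-y_2=0$, which contradicts Lemma \ref{lem:hyperplane}.
\end{proof}

\end{document}
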